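\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lema}{Lemma}
\renewcommand{\thelema}{\Alph{lema}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\rt}{\mathbb{R}^{2}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\m}{\bm{m}}
\newcommand{\PP}{\mathcal{P}^{\bm{\beta}}}
\newcommand{\dw}{\bm{d}_{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Patlak-Keller-Segel system]{The Patlak-Keller-Segel system for several populations: a Lipschitz semigroup on the Wasserstein space}
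\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K40, 35B35, Secondary: 35Q92, 49Q22}
\keywords{Multi-species chemotaxis; measure initial data; Wasserstein stability; self-similar solutions}

\begin{abstract}
We consider the parabolic-elliptic Patlak-Keller-Segel system for $n$ populations in the plane. For sub-critical masses we prove that every $n$-tuple of finite non-negative measures is the initial datum of exactly one global solution. No entropy or moment is assumed to be finite. The solution operator is Lipschitz for the $2$-Wasserstein distance, with a constant that depends neither on the time nor on the data. For arbitrary masses, the same holds locally in time near every measure whose atoms are sub-critical.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article concerns the Cauchy problem for the Patlak-Keller-Segel system (PKS-system) of $n$ populations,
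\begin{equation}\label{kss}
\begin{cases}
\partial_t\rho_i=\Delta\rho_i-\nabla\cdot(\rho_i b_i),\qquad b_i=\sum_{j=1}^n a_{ij}\,K*\rho_j &\text{in }\rt\times(0,T),\\
\rho_i(\cdot,0)=\mu_i,\qquad i\in I:=\{1,\dots,n\},
\end{cases}
\end{equation}
where $K(x)=-x/(2\pi|x|^2)$. Here $\rho_i$ is the density of the $i$-th population. The field $K*\rho_j=\nabla u_j$ is the gradient of the chemical produced by the $j$-th population, $u_j$ being the Newtonian potential of $\rho_j$. Throughout, $A=(a_{ij})$ is symmetric with non-negative entries, which is the conflict free case of \cite{W}.

Smooth decaying solutions $\br=(\rho_1,\dots,\rho_n)$ conserve the masses $\beta_i=\int\rho_i$ and satisfy
\begin{equation}\label{energy}
\f(\br(t))+\int_s^t\sum_i\int|\nabla\ln\rho_i-b_i|^2\rho_i\,dx\,d\tau=\f(\br(s)),
\end{equation}
where the free energy is
\[
\f(\br)=\sum_i\int\rho_i\ln\rho_i+\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\rho_i(x)\ln|x-y|\,\rho_j(y)\,dx\,dy .
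\]
The second moment $M_2(\br)=\sum_i\int|x|^2\rho_i$ varies at the rate $\Lambda_I(\bb)/2\pi$, where
\[
\Lambda_J(\m):=8\pi\sum_{i\in J}m_i-\sum_{i,j\in J}a_{ij}m_im_j,\qquad J\subset I .
\]
The system is invariant under translations and under the scaling $\br\mapsto\lambda^2\br(\lambda x,\lambda^2t)$.

\begin{Def}[Sub-critical]
A vector $\m\in[0,\infty)^n$ is sub-critical if $\Lambda_J(\m)>0$ for every $J\subset I$ with $\sum_{i\in J}m_i>0$.
\end{Def}

Karmakar and Wolansky \cite{KW19} treated \eqref{kss} as the gradient flow of $\f$ for the Wasserstein distance. For sub-critical $\bb$, and data with finite entropy and finite second moment, they obtained a unique global solution. It has time-integrable Fisher information and satisfies the free energy inequality. He and Tadmor \cite{HT} proved existence, smoothness, uniqueness and decay for data of this kind, and critical masses were treated in \cite{KW20}. Self-similar solutions were constructed variationally in \cite{KW18}.

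More is known for a single population, say with $a_{11}=1$. Bedrossian and Masmoudi \cite{BM}, building on \cite{GG}, proved that a measure whose atoms are smaller than $8\pi$ has a unique local mild solution. For short times it is locally Lipschitz in the datum for the total variation norm. By \cite{Wei} it is global if the mass is at most $8\pi$; see also \cite{FT}. The rate of convergence to self-similarity was found in \cite{CD,FM}, under stronger assumptions than a finite second moment. In the Wasserstein distance, Carrillo, Lisini and Mainini \cite{CLM} proved stability of bounded solutions through log-Lipschitz estimates. Calvez and Carrillo \cite{CC} obtained the rate of convergence of radial solutions.

The flow of a displacement convex energy extends to all measures and contracts the Wasserstein distance \cite{AGS}. The energy $\f$ is not displacement convex, and its flow is not a contraction (Remark \ref{sharp}). We show that the flow is nevertheless a contraction up to a constant factor, on the whole space of measures and for all times.

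Let $\PP$ be the set of $n$-tuples of non-negative Borel measures on $\rt$ with masses $\beta_i$. Let $\dw\in[0,\infty]$ be the $2$-Wasserstein distance on $\PP$ (see Section \ref{prelim}).

\begin{Def}\label{sol}
A solution on $[0,T)$ with datum $\bmu\in\PP$ is a narrowly continuous curve $\br:[0,T)\to\PP$ with $\br(0)=\bmu$, whose components lie in $L^4_{loc}((0,T);L^{4/3}(\rt))$ and satisfy \eqref{kss} in the sense of distributions.
\end{Def}

The products $\rho_ib_i$ make sense because $\|K*f\|_{L^4}\le C\|f\|_{L^{4/3}}$. No bound is imposed as $t\to0$. Since $\|f\|_{L^{4/3}}^4\le\|f\|_{L^1}^2\|f\|_{L^2}^2$, the class contains the solutions of \cite{KW19}. It also contains the mild solutions of \cite{BM}.

There are two difficulties. The first is that near an atom the density has size $1/t$, with a constant that is not small. A Gr\"onwall argument between times $s$ and $t$ then loses a large power of $t/s$. We overcome this by showing that the second variation of $\f$ is non-negative at a self-similar solution. It stays non-negative for any group of cells that started close together and far from most of the others.

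The second difficulty is that a general measure contains such groups at all places and scales. We therefore label the cells by their starting points. A pair of labels contributes a bad term essentially only while $\sqrt t$ is comparable to their distance. These terms are absorbed by a bounded weight, modelled on the interaction potentials used for conservation laws \cite{Gl,BLY}.

\subsection{Main results}

\begin{Th}\label{main}
Let $\bb$ be sub-critical. There is a constant $L=L(A,\bb)$ with the following properties.
\begin{itemize}
\item[(a)] For every $\bmu\in\PP$ the system \eqref{kss} has a global solution $\br(t)=S_t\bmu$. It is smooth for $t>0$, and
\[
\|\br(t)\|_{L^\infty}+\sum_i\int\frac{|\nabla\rho_i(t)|^2}{\rho_i(t)}\,dx\le\frac Lt .
\]
\item[(b)] If $M_2(\bmu)<\infty$, the free energy identity \eqref{energy} holds for $0<s<t$.
\item[(c)] Every solution with datum $\bmu$ coincides with $S_t\bmu$ on its interval of definition.
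\item[(d)] For all $\bmu,\bnu\in\PP$ and all $t>0$,
\begin{equation}\label{lip}
\dw(S_t\bmu,S_t\bnu)+\sqrt t\,\|S_t\bmu-S_t\bnu\|_{L^1}\le L\,\dw(\bmu,\bnu).
\end{equation}
\end{itemize}
\end{Th}

For the data of \cite{KW19}, part (c) identifies $S_t\bmu$ with the limit of the minimizing movement scheme constructed there. For $n=1$, existence and uniqueness among mild solutions are contained in \cite{BM,Wei}. To our knowledge, \eqref{lip} is new even for $n=1$ and smooth data.

\begin{Cor}\label{cor}
Let $\bb$ be sub-critical. Then $\bm G(t):=S_t(\bb\delta_0)$ is radial and self-similar, and for all $\bmu\in\PP$ and $t>0$,
\[
\dw(S_t\bmu,\bm G(t))+\sqrt t\,\|S_t\bmu-\bm G(t)\|_{L^1}\le L\,M_2(\bmu)^{1/2}.
\]
\end{Cor}

Translates of $\bm G$ show that both rates are optimal. For arbitrary masses, the atoms $\bmu(\{x\})\in[0,\infty)^n$ take over the role of $\bb$.

\begin{Th}\label{local}
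Let $\bb$ be arbitrary and $\bmu\in\PP$. The following are equivalent:
\begin{itemize}
\item[(i)] $\bmu(\{x\})$ is sub-critical for every $x\in\rt$;
\item[(ii)] there is a local solution with datum $\bmu$ and $\limsup_{t\to0}t\|\br(t)\|_{L^\infty}<\infty$.
\end{itemize}
If they hold, the solution is unique in the whole class of Definition \ref{sol}. Moreover, there are $\varepsilon,T,L>0$ such that all data within distance $\varepsilon$ of $\bmu$ have unique solutions up to time $T$, and any two of these satisfy \eqref{lip} for $t\le T$.
\end{Th}

\begin{Rem}\label{sharp}
(1) Taking $\bmu=\bb\delta_0$ in Theorem \ref{local} shows that Theorem \ref{main}(a) fails for every $\bb$ that is not sub-critical.

(2) If $c_0:=\sum a_{ij}\beta_i\beta_j>0$, the flow is not a contraction. Let $\eta$ be a smooth radial probability density supported in $B_1$. For $d\ge3$ let $\br^d$ start from $\frac12\bb\,[\eta(\cdot-de_1)+\eta(\cdot+de_1)]$. Let $\phi$ be smooth, $1$-Lipschitz, and equal to $|x_1|$ for $|x_1|\ge1$. For $d'>d$,
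\[
F(t):=\sum_i\int\phi\,(\rho_i^{d'}-\rho_i^d)\le\Big(\sum_i\beta_i\Big)^{1/2}\dw(\br^{d'}(t),\br^d(t)),
\]
with equality at $t=0$. Newton's theorem gives $F'(0)=\frac{c_0}{8\pi}(\frac1d-\frac1{d'})>0$, so the distance increases initially. By scaling, no estimate $\dw(S_t\bmu,S_t\bnu)\le e^{\lambda t}\dw(\bmu,\bnu)$ can hold for all data either.

(3) Our constant $L$ comes from compactness and is not explicit. When (i) fails, we do not exclude solutions for which $t\|\br(t)\|_{L^\infty}$ is unbounded as $t\to0$.
\end{Rem}

Section \ref{prelim} fixes the notation. Section \ref{apriori} proves the bound $M/t$ on the densities. Section \ref{selfsim} classifies the solutions issued from a Dirac mass, and Section \ref{second} studies the second variation at these solutions. Section \ref{labelled} extends the resulting inequality to labelled solutions, and Section \ref{lipsec} derives the Lipschitz estimate. The main results are proved in Section \ref{proofs}. Routine parabolic facts are collected in the appendix.

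\section{Notations and Preliminaries}\label{prelim}

We write $|\m|=\sum_im_i$ and $\|\br\|_{L^q}=\sum_i\|\rho_i\|_{L^q}$. The heat kernel is $\Gamma_t$. Given a solution $\br$, a \emph{test density of type $i$} is a narrowly continuous curve of probability measures solving the linear equation
\[
\partial_tp=\Delta p-\nabla\cdot(p\,b_i).
\]
For instance, $\rho_i/\beta_i$ is one if $\beta_i>0$.

\subsection{Wasserstein distance}
For measures of equal mass, $d_W^2(\mu,\nu)$ is the minimum of $\int|x-y|^2d\pi$ over measures $\pi$ with marginals $\mu,\nu$. We set $\dw^2(\bmu,\bnu)=\sum_id_W^2(\mu_i,\nu_i)$. This extended distance is narrowly lower semicontinuous, and convergence in $\dw$ implies narrow convergence. Let $(\rho^s)_{s\in[0,1]}$ be a narrowly continuous curve of densities with finite second moments, solving $\partial_s\rho^s+\nabla\cdot j^s=0$. Then \cite[Theorem 8.3.1]{AGS}
\begin{equation}\label{bb}
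d_W^2(\rho^0,\rho^1)\le\int_0^1\!\!\int\frac{|j^s|^2}{\rho^s}\,dx\,ds .
\end{equation}

\subsection{Sub-critical vectors}
Put
\[
q(\m):=\max_{0\le\m'\le\m}\frac{\sum a_{ij}m_i'm_j'}{|\m'|},
\]
the quotient being $0$ at $\m'=0$. The function $q$ is continuous and non-decreasing in each variable. Since $\Lambda_I$ is concave in each variable separately, $\Lambda_I(\m')$ is at least the mean of $\Lambda_J(\m)$, where $J$ contains each $i$ independently with probability $m_i'/m_i$. Hence \emph{$\m$ is sub-critical if and only if $q(\m)<8\pi$}.

\subsection{Nearly Gaussian weights}
Let $\mathcal G(C_0)$ be the set of smooth positive probability densities $p$ with $|\nabla\ln p+x/2|\le C_0$. They satisfy
\begin{equation}\label{gauss}
C^{-1}e^{-|x|^2/3}\le p,\qquad p+|\nabla p|\le Ce^{-|x|^2/5},
\end{equation}
with $C=C(C_0)$. For a vector field $\xi$ put
\[
\|\xi\|_p^2=\int|\xi|^2p,\qquad D_p(\xi)=\int|\nabla\xi|^2p .
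\]
Let $H^1(p)$ be the corresponding space. Smooth compactly supported fields are dense in it.

Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection of $L^2(\rt;\rt)$ onto gradients. Let $H_p=-\nabla K*p$ be the Hessian of $\Delta^{-1}p$, so that $\Pi(pe)=H_pe$ for constant vectors $e$. The second variation of the interaction energy is built from the form
\[
B_{p,p'}(\xi,\xi'):=\int p\,\xi\cdot H_{p'}\xi+\int p'\,\xi'\cdot H_p\xi'-2\langle p\xi,\Pi(p'\xi')\rangle_{L^2}.
\]
Because $\Pi(pe)=H_pe$, \emph{this form does not change when the same constant is added to $\xi$ and $\xi'$}.

\begin{Lem}\label{weights}
The following hold with constants depending only on $C_0$, and on $\eta$ where indicated.
\begin{itemize}
\item[(a)] If $p\in\mathcal G(C_0)$, then $H^1(p)$ embeds compactly in $L^2(p)$. With $\bar\xi=\int\xi p$,
\[
\int|x|^2|\xi|^2p\le C\big(\|\xi\|_p^2+D_p(\xi)\big),\qquad\int(1+|x|^2)|\xi-\bar\xi|^2p\le CD_p(\xi).
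\]
\item[(b)] Let $p(z+\cdot)$ and $p'(z'+\cdot)$ belong to $\mathcal G(C_0)$, and let $r=|z-z'|$. Then $\|H_p\|_{L^\infty}\le C$ and, for every $\eta>0$,
\begin{gather}
|\langle p\xi,\Pi(p'\xi')\rangle|\le\frac{C}{(1+r)^2}\|\xi\|_p\|\xi'\|_{p'},\label{offdiag}\\
|B_{p,p'}(\xi,\xi')|\le\frac{\eta\,\big(D_p(\xi)+D_{p'}(\xi')\big)+C_\eta\big(\|\xi\|_p^2+\|\xi'\|_{p'}^2\big)}{1+r}.\label{pair}
\end{gather}
\end{itemize}
\end{Lem}

\begin{proof}
(a) We have $-x\cdot\nabla\ln p\ge|x|^2/4-C_0^2$ and
\[
-\int|\xi|^2x\cdot\nabla p=\int\big(2|\xi|^2+x\cdot\nabla|\xi|^2\big)p .
\]
Young's inequality gives the first estimate. It bounds $\int_{|x|>R}|\xi|^2p$ by $CR^{-2}(\|\xi\|_p^2+D_p(\xi))$. The other assertions then follow from the Rellich and Poincar\'e theorems on a large ball.

(b) By \eqref{gauss}, the part of $p\xi$ outside $B_{r/3}(z)$ has $L^2$-norm at most $Ce^{-r^2/90}\|\xi\|_p$, and similarly for $p'\xi'$. The remaining parts are at distance at least $r/3$, and the kernel of $\Pi$ is $O(|x-y|^{-2})$. Together with $\|\Pi\|=1$ this gives \eqref{offdiag}. Next, \eqref{gauss} implies
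\[
|H_{p'}(x)|\le\frac{C}{1+|x-z'|}\le C\,\frac{1+|x-z|}{1+r}.
\]
By (a), $\int|x-z||\xi|^2p\le C\|\xi\|_p(\|\xi\|_p^2+D_p(\xi))^{1/2}$. This gives \eqref{pair}.
\end{proof}

\section{A priori estimates}\label{apriori}

We combine a rescaling argument with a Liouville theorem. The latter comes from a localized second moment, a device familiar from \cite{SS}.

\begin{Lem}\label{liouville}
If $\br$ is a bounded smooth solution on $\rt\times(-\infty,0]$ with finite masses $\m$, then $\Lambda_I(\m)\le0$.
\end{Lem}

\begin{proof}
Let $\phi$ be smooth, equal to $|x|^2$ on $B_1$, at least $1$ outside $B_1$, and constant outside $B_2$. Put $\phi_R=R^2\phi(\cdot/R)$ and $y=R^{-2}\sum_i\int\phi_R\rho_i$. By the symmetry of $A$,
\[
R^2y'=\sum_i\int\Delta\phi_R\,\rho_i-\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\frac{(\nabla\phi_R(x)-\nabla\phi_R(x'))\cdot(x-x')}{|x-x'|^2}\,\rho_i(x)\rho_j(x').
\]
The two kernels are bounded independently of $R$, and equal $4$ and $2$ when $x,x'\in B_R$. The mass outside $B_R$ is at most $y$. Hence $R^2y'\ge\Lambda_I(\m)/2\pi-Cy$. Since $y\ge0$, integration from $-\infty$ gives $y(0)\ge\Lambda_I(\m)/(2\pi C)$. Finally, $y(0)\to0$ as $R\to\infty$.
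\end{proof}

For $\theta<8\pi$ and $r\in(0,\infty]$, call $\bmu$ \emph{$(\theta,r)$-admissible} if $q(\bmu(B_r(x)))\le\theta$ for all $x$. If $\bb$ is sub-critical, every element of $\PP$ is $(q(\bb),\infty)$-admissible.

\begin{Prop}\label{bound}
There are $M,c>0$, depending only on $A,\bb,\theta$, with the following property. If $\bmu\in\PP$ is bounded and $(\theta,r)$-admissible, then its bounded solution (Lemma \ref{A}(a)) exists for $t\le cr^2$, and there it satisfies $\|\br(t)\|_{L^\infty}\le M/t$.
\end{Prop}

\begin{proof}
Let $\theta'=(\theta+8\pi)/2$.

\step{1} \emph{There is $M$ such that no bounded solution with masses $\bb$ satisfies both of the following at a time $t_0$: $\br(t_0)$ is $(\theta',\sqrt{t_0})$-admissible, and
\[
t_0\|\br(t_0)\|_{L^\infty}=\max_{t\le t_0}t\|\br(t)\|_{L^\infty}=M .
\]}

Otherwise there are such $\br^k$ and $t_k$ with $M=k$, for every $k$. Put $\lambda_k^2=t_k/k$, and choose $x_k$ where some component of $\br^k(t_k)$ exceeds $k/(2nt_k)$. The solutions $\lambda_k^2\br^k(x_k+\lambda_kx,t_k+\lambda_k^2t)$ are bounded by $2$ for $-k/2\le t\le0$. By Lemma \ref{B}(a), a subsequence converges to a non-zero bounded solution on $(-\infty,0]$, with masses $\m$. Since $\sqrt{t_k}/\lambda_k\to\infty$, we have $q(\m)\le\theta'$. Thus $\Lambda_I(\m)>0$, contradicting Lemma \ref{liouville}.

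\step{2} Suppose that $t\|\br(t)\|_{L^\infty}$ first reaches $M$ at a time $t_0\le cr^2$. By Lemma \ref{A}(c), $\dw^2(\br(t_0),\bmu)\le C_Mt_0$. Therefore
\[
\rho_i(t_0)(B_{r/2}(x))\le\mu_i(B_r(x))+4C_Mc\qquad\text{for all }i\text{ and }x.
\]
The function $q$ is uniformly continuous on bounded sets. So if $c\le1/4$ is small, $\br(t_0)$ is $(\theta',r/2)$-admissible, which contradicts Step 1. When $r=\infty$, admissibility is simply conserved. The solution can be continued as long as it is bounded, so the proof is complete.
\end{proof}

\begin{Lem}\label{nbhd}
If all atoms of $\bmu\in\PP$ are sub-critical, then for some $\theta<8\pi$ and $r>0$ a narrow neighbourhood of $\bmu$ in $\PP$ consists of $(\theta,r)$-admissible measures.
\end{Lem}

\begin{proof}
Otherwise there are $\bmu^k\to\bmu$ narrowly and points $x_k$ with $q(\bmu^k(B_{1/k}(x_k)))>8\pi-1/k$. By tightness $(x_k)$ is bounded, so we may assume $x_k\to x$. Then $\limsup_k\mu_i^k(B_{1/k}(x_k))\le\mu_i(\{x\})$ for each $i$. Hence $q(\bmu(\{x\}))\ge8\pi$, a contradiction.
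\end{proof}

\section{Self-similar solutions}\label{selfsim}

A \emph{profile of mass} $\m\in[0,\infty)^n$ is an $n$-tuple of smooth bounded probability densities $g_i=e^{-V_i}$ with
\begin{equation}\label{profile}
\nabla V_i=\frac x2-\sum_ja_{ij}m_j\,K*g_j .
\end{equation}
Then $g_i\in\mathcal G(C_0)$ for some $C_0$, and $\Delta V_i=1+\sum_ja_{ij}m_jg_j\ge1$. The components with $m_i=0$ are determined by the others.

The next proof obtains symmetry by playing the isoperimetric inequality against a Pohozaev identity, as in \cite{Li,CK}.

\begin{Lem}\label{unique}
There is at most one profile of mass $\m$. If it exists, it is radial and $\m$ is sub-critical.
\end{Lem}

\begin{proof}
\step{1} \emph{Symmetry.} Integration by parts gives
\begin{equation}\label{poh}
2=\int g_i\,x\cdot\nabla V_i=\frac12\int|x|^2g_i+\sum_j\frac{a_{ij}m_j}{2\pi}\iint\frac{x\cdot(x-y)}{|x-y|^2}\,g_i(x)g_j(y).
\end{equation}
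Multiplying by $2\pi m_i$ and summing,
\begin{equation}\label{poh2}
4\pi|\m|=\sum_im_i\int\pi|x|^2g_i+\frac12\sum_{i,j}a_{ij}m_im_j .
\end{equation}
The sets $\Omega_\lambda=\{V_i<\lambda\}$ are bounded, and the level sets of $V_i$ are null because $\Delta V_i\ge1$. For regular values $\lambda$, the isoperimetric and Cauchy-Schwarz inequalities give
\[
4\pi|\Omega_\lambda|\le\int_{\partial\Omega_\lambda}|\nabla V_i|\int_{\partial\Omega_\lambda}\frac1{|\nabla V_i|}=\int_{\Omega_\lambda}\Delta V_i\int_{\partial\Omega_\lambda}\frac1{|\nabla V_i|}.
\]
Multiply by $e^{-\lambda}$, integrate in $\lambda$ and use the coarea formula. With $s_i(x):=|\Omega_{V_i(x)}|$ we obtain
\[
4\pi\le\int g_is_i+\sum_ja_{ij}m_j\int g_i(x)\Big(\int_{\Omega_{V_i(x)}}g_j\Big)dx .
\]
Among sets of area $s$, the integral of $g_j$ is largest on $\{s_j<s\}$. So the last double integral is at most $\iint_{s_j(y)<s_i(x)}g_i(x)g_j(y)$. Multiply by $m_i$, sum, and use the symmetry of $A$:
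\[
4\pi|\m|\le\sum_im_i\int g_is_i+\frac12\sum_{i,j}a_{ij}m_im_j .
\]
Now $\int g_is_i=\int\pi|x|^2g_i^*$, where $g_i^*$ is the symmetric decreasing rearrangement. This is at most $\int\pi|x|^2g_i$, with equality only if $g_i=g_i^*$. Comparison with \eqref{poh2} shows that $g_i$ is radial when $m_i>0$, and hence for all $i$.

\step{2} \emph{Sub-criticality.} For radial densities the double integrals in \eqref{poh} are non-negative. Discard those with $j\notin J$, multiply by $m_i$ and sum over $i\in J$. This gives $\Lambda_J(\m)>0$ whenever $\sum_Jm_i>0$.

\step{3} \emph{Uniqueness.} For $\omega\in(0,1)$ let $r=e^{\ell_i(\omega)}$ be the radius of the centred disc of $g_i$-mass $\omega$. Then $1/\ell_i'=2\pi r^2g_i(r)$, so $(1/\ell_i')'=2-rV_i'(r)$. That is,
\[
\Big(\frac1{\ell_i'}\Big)'+\frac12e^{2\ell_i}+\sum_j\frac{a_{ij}m_j}{2\pi}\int_0^1\bm 1\{\ell_i(\omega)-\ell_j(\omega')>0\}\,d\omega'=2 .
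\]
Let $\tilde\ell_i$ correspond to a second profile. The difference $\ell_i-\tilde\ell_i$ is bounded, because $e^{2\ell_i}\sim\omega/(\pi g_i(0))$ as $\omega\to0$ and $e^{2\ell_i}\sim4|\ln(1-\omega)|$ as $\omega\to1$. Also $1/\ell_i'$ and $1/\tilde\ell_i'$ vanish at both ends.

Subtract the two equations, multiply by $m_i(\ell_i-\tilde\ell_i)$, integrate and sum. After integration by parts, the first term gives $\sum_im_i\int(\ell_i'-\tilde\ell_i')^2/(\ell_i'\tilde\ell_i')\ge0$. After symmetrization in $(i,\omega)$ and $(j,\omega')$, the third term is a non-negative combination of integrals of
\[
\big(\bm1\{h>0\}-\bm1\{\tilde h>0\}\big)(h-\tilde h)\ge0,\qquad h=\ell_i(\omega)-\ell_j(\omega'),\quad\tilde h=\tilde\ell_i(\omega)-\tilde\ell_j(\omega').
\]
Hence $\sum_im_i\int(e^{2\ell_i}-e^{2\tilde\ell_i})(\ell_i-\tilde\ell_i)\le0$, and the profiles coincide.
\end{proof}

We now use the energy along complete orbits, following Gallay and Wayne \cite{GW}.

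\begin{Prop}\label{rigid}
Let $\br$ be a global solution with datum $\m\delta_0$ and $\|\br(t)\|_{L^\infty}\le M/t$. Then the profile $(g_i)$ of mass $\m$ exists. Every test density of type $i$ with datum $\delta_0$ equals $t^{-1}g_i(x/\sqrt t)$. In particular, $\rho_i=m_it^{-1}g_i(x/\sqrt t)$.
\end{Prop}

\begin{proof}
Put $\hat\br(y,\tau)=e^\tau\br(e^{\tau/2}y,e^\tau)$, with drifts $\hat b_i$. By Lemma \ref{A}(b),(c), all derivatives and the fourth moments of $\hat\br(\tau)$ are bounded, uniformly in $\tau\in\mathbb R$. So the orbit is relatively compact in $C^1_b\cap L^1((1+|y|^2)dy)$, and $\f+\frac14M_2$ is continuous on its closure. By Lemma \ref{A}(e),
\[
\frac d{d\tau}\Big(\f+\frac14M_2\Big)(\hat\br)=-\sum_i\int\Big|\nabla\ln\hat\rho_i+\frac y2-\hat b_i\Big|^2\hat\rho_i .
\]
The right side tends to $0$ along some sequence $\tau\to-\infty$, and along some sequence $\tau\to+\infty$. Along both, $\nabla\hat\rho_i+\hat\rho_i(y/2-\hat b_i)\to0$ in $L^1$. The limit points are therefore $(m_ig_i)$, where $(g_i)$ is the unique profile of mass $\m$. Thus the monotone energy has equal limits at $\pm\infty$. The dissipation vanishes identically, and $\hat\rho_i\equiv m_ig_i$.

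A rescaled test density $\hat p$ has the same compactness, and now solves $\partial_\tau\hat p=\nabla\cdot(\hat p\,\nabla\ln(\hat p/g_i))$. The relative entropy $\int\hat p\ln(\hat p/g_i)$ is bounded, non-negative and non-increasing, with dissipation $\int\hat p\,|\nabla\ln(\hat p/g_i)|^2$. As above, $\hat p\to g_i$ along a sequence $\tau\to-\infty$. So the relative entropy vanishes identically.
\end{proof}

\section{The second variation at a profile}\label{second}

For $n=1$ the linearization at the profile has a spectral gap \cite{CD,BM}. We need a form of this fact that is stated pair by pair, so that it survives when some masses vanish or are split among many labels.

\begin{Prop}\label{gap}
Let $(g_i)$ be the profile of mass $\m$. There are $c,C>0$ and quadratic forms $R_{ij}$ on $H^1(g_i)$, with $|R_{ij}|\le CD_{g_i}$, such that for all $i,j\in I$, $\xi\in H^1(g_i)$ and $\xi'\in H^1(g_j)$,
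\begin{gather}
B_{g_i,g_j}(\xi,\xi')\ge-R_{ij}(\xi)-R_{ji}(\xi'),\label{R1}\\
E_i(\xi):=D_{g_i}(\xi)-\sum_ja_{ij}m_jR_{ij}(\xi)\ge c\,D_{g_i}(\xi).\label{R2}
\end{gather}
\end{Prop}

\begin{proof}
Use polar coordinates $(r,\vartheta)$, and let $U_j$ be radial with $\Delta U_j=g_j$. Then
\[
V_i'=\frac r2+\sum_ja_{ij}m_jU_j',\qquad 0<U_j'\le Cr,\qquad H_{g_j}=\Big(g_j-\frac{U_j'}r\Big)e_r\otimes e_r+\frac{U_j'}r\,e_\vartheta\otimes e_\vartheta .
\]
Write $\xi=\xi^0+\xi^1$, where $\xi^0=f(r)e_r+h(r)e_\vartheta$ is the average of $\xi$ under rotations. The function $w=-\nabla\cdot(g_i\xi^1)$ has zero mean on every centred circle. Define
\[
R_{ij}(\xi):=\int g_i\frac{U_j'}rf^2+\int\frac{w^2}{g_i}\frac{U_j'}{V_i'}-\int g_i\,\xi^1\cdot H_{g_j}\xi^1 .
\]
By Lemma \ref{weights}(a) this form is bounded on $H^1(g_i)$. A constant field $e$ has $e^0=0$, and its function $w$ is $g_iV_i'\,e\cdot e_r$. So the bilinear form of $R_{ij}$ at $(\xi,e)$ equals
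\[
\int w\,\partial_eU_j-\int g_i\,\xi^1\cdot\nabla\partial_eU_j=0 .
\]
Thus $R_{ij}$ is unchanged by adding constants, and $|R_{ij}|\le CD_{g_i}$. All our forms are rotation invariant, so the parts $\xi^0$ and $\xi^1$ can be treated separately.

\step{1} \emph{Proof of \eqref{R1}.} Denote the objects attached to $\xi'$ by $\tilde f,\tilde h,\tilde w$. We have $\Pi(g_i\xi^0)=g_ife_r$. So for the averaged parts,
\[
B_{g_i,g_j}=\int g_ig_j(f-\tilde f)^2+\int g_i\frac{U_j'}r(h^2-f^2)+\int g_j\frac{U_i'}r(\tilde h^2-\tilde f^2),
\]
and \eqref{R1} is clear. For the other parts, \eqref{R1} reads
\begin{equation}\label{schur}
2\langle w,(-\Delta)^{-1}\tilde w\rangle\le\int\frac{w^2}{g_i}\frac{U_j'}{V_i'}+\int\frac{\tilde w^2}{g_j}\frac{U_i'}{V_j'} .
\end{equation}
On the angular mode $l\ne0$, the kernel of $(-\Delta)^{-1}$ with respect to $s\,ds$ is
\[
\frac1{2|l|}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^{|l|}\le N(r,s):=\frac12\,\frac{\min(r,s)}{\max(r,s)} .
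\]
Integration by parts gives $\int_0^\infty N(r,s)|g_j'(s)|\,s\,ds=U_j'(r)$. The Fourier coefficients satisfy
\[
2|w_l(r)||\tilde w_l(s)|\le|w_l(r)|^2\frac{|g_j'(s)|}{|g_i'(r)|}+|\tilde w_l(s)|^2\frac{|g_i'(r)|}{|g_j'(s)|}.
\]
Integrating against $N$, summing over $l$ and using $|g_i'|=g_iV_i'$, we get \eqref{schur}.

\step{2} \emph{$E_i\ge0$, with equality only for constants.} Drop the index $i$. For a smooth compactly supported function $\phi$ with $\phi(0)=0$, integration by parts along rays gives
\begin{equation}\label{hardy}
\int g\Big(\phi_r^2+\frac{\phi^2}{r^2}\Big)=\int g\Big(\phi_r-\frac\phi r\Big)^2+\int g\frac{V'}r\phi^2 .
\end{equation}
We have $|\nabla\xi^0|^2=f_r^2+h_r^2+(f^2+h^2)/r^2$. Applying \eqref{hardy} to $f$ and $h$ yields $E(\xi^0)\ge\frac12\|\xi^0\|_g^2$.

Now let $\xi=\xi^1$. Two integrations by parts give the Bochner identity
\begin{equation}\label{bochner}
D_g(\xi)+\int g\,\xi\cdot D^2V\xi=\int\frac{w^2}g+\|\curl\xi\|_g^2 .
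\end{equation}
Since $D^2V=\frac12\mathrm{Id}+\sum_ja_{ij}m_jH_{g_j}$, it follows that
\begin{equation}\label{E}
E(\xi)=\frac12\int\frac{w^2}g\frac r{V'}+\|\curl\xi\|_g^2-\frac12\|\xi\|_g^2 .
\end{equation}
Decompose $\xi=\nabla\phi+\zeta$ orthogonally in $L^2(g)$, where $\phi\in H^1(g)$ and $\zeta$ is orthogonal to all gradients. This commutes with rotations, so $\phi$ can be chosen with zero mean on centred circles. We have $\int w\phi=\|\nabla\phi\|_g^2$. By Young's inequality and \eqref{hardy}, extended by density,
\begin{gather*}
\int\frac{w^2}g\frac r{V'}\ge2\int w\phi-\int g\frac{V'}r\phi^2=\|\nabla\phi\|_g^2+Z(\phi),\\
Z(\phi):=\int g\Big[\Big(\phi_r-\frac\phi r\Big)^2+\frac{\phi_\vartheta^2-\phi^2}{r^2}\Big].
\end{gather*}
By Wirtinger's inequality $Z(\phi)\ge0$, with equality only if $\phi$ is linear.

The field $\zeta$ lies in the $L^2(g)$-closure of the fields $\zeta_\chi=g^{-1}\nabla^\perp(g\chi)$, $\chi\in C_c^\infty$. Indeed, a field is orthogonal to all $\zeta_\chi$ exactly when it is curl free, that is, a gradient. Moreover
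\[
\|\zeta_\chi\|_g^2=\int g\big(|\nabla\chi|^2+\chi^2\Delta V\big)\ge\|\chi\|_g^2,\qquad\Big|\int g\,\xi\cdot\zeta_\chi\Big|=\Big|\int g\chi\curl\xi\Big| .
\]
Hence $\|\zeta\|_g\le\|\curl\xi\|_g$. Inserting these bounds in \eqref{E} gives $E(\xi)\ge\frac12Z(\phi)+\frac12\|\zeta\|_g^2$, which proves the claim.

\step{3} \emph{Proof of \eqref{R2}.} The function $r/V'$ is bounded below and $D^2V$ is bounded. So \eqref{bochner} and \eqref{E} give
\[
E(\xi)\ge c_0D_g(\xi)-C\|\xi\|_g^2
\]
for $\xi=\xi^1$. For $\xi=\xi^0$ this holds by definition, so it holds for all $\xi$. If \eqref{R2} failed, there would be fields $\xi_k$ with $\int\xi_kg=0$, $D_g(\xi_k)=1$ and $E(\xi_k)\to0$. By Lemma \ref{weights}(a), a subsequence converges to some $\xi$, weakly in $H^1(g)$ and strongly in $L^2(g)$. The last inequality forces $\xi\ne0$. Weak lower semicontinuity gives $E(\xi)=0$, so $\xi$ is a constant of mean zero. This is a contradiction.
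\end{proof}

\section{Estimates on labelled solutions}\label{labelled}

Consider finitely many \emph{labels} $\alpha$. Each has a type $i(\alpha)\in I$, a mass $m_\alpha>0$ and a centre $z_\alpha\in\rt$, and the masses of type $i$ add up to $\beta_i$. Fix $0<\sigma<T<\infty$. Let $\br$ be the bounded solution that starts at time $\sigma$ from
\[
\rho_i(\sigma)=\sum_{i(\alpha)=i}m_\alpha\Gamma_\sigma(\cdot-z_\alpha).
\]
Let $p_\alpha$ be the test density of type $i(\alpha)$ with $p_\alpha(\sigma)=\Gamma_\sigma(\cdot-z_\alpha)$. Then $\rho_i=\sum_{i(\alpha)=i}m_\alpha p_\alpha$. We call this a \emph{labelled solution} if $\|\br(t)\|_{L^\infty}\le M/t$ on $[\sigma,T]$.

\emph{In this section and in Proposition \ref{liplab}, all constants depend only on $A$, $\bb$ and $M$.} In particular, they do not depend on the labels, on $\sigma$ or on $T$.

\subsection{Gaussian bounds}

\begin{Lem}\label{fk}
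For all $\alpha$ and $t\in[\sigma,T]$, the density $t\,p_\alpha(z_\alpha+\sqrt t\,\cdot\,,t)$ belongs to $\mathcal G(C_0)$.
\end{Lem}

\begin{proof}
Let $v=\sum_ja_{i(\alpha)j}u_j$, so that $\nabla v=b_{i(\alpha)}$. The function $P=e^{-v/2}p_\alpha$ solves
\[
\partial_tP=\Delta P-WP,\qquad W=\tfrac12\partial_tv+\tfrac12\Delta v+\tfrac14|\nabla v|^2 .
\]
We have $\partial_tu_j=-\rho_j-\sum_{l=1}^2K^l*(\rho_jb_j^l)$. So Lemma \ref{A}(b) gives $|\nabla v|\le Ct^{-1/2}$, $|W|\le Ct^{-1}$ and $|\nabla W|\le Ct^{-3/2}$. Let
\[
Y_\tau=z_\alpha+\frac\tau t(x-z_\alpha)+\sqrt2\Big(\mathsf B_\tau-\frac\tau t\mathsf B_t\Big)
\]
be the Brownian bridge from $z_\alpha$ to $x$, where $\mathsf B$ is a standard Brownian motion. The Feynman-Kac formula gives
\[
p_\alpha(x,t)=\Gamma_t(x-z_\alpha)\,\mathbb E\exp\Big(\frac12v(x,t)-\frac12v(Y_\sigma,\sigma)-\int_\sigma^tW(Y_\tau,\tau)\,d\tau\Big).
\]
The exponent is Lipschitz in $x$, with constant at most
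\[
Ct^{-1/2}+C\frac\sigma t\sigma^{-1/2}+C\int_\sigma^t\frac\tau t\tau^{-3/2}d\tau\le Ct^{-1/2}.
\]
Hence so is the logarithm of the expectation.
\end{proof}

\subsection{Isolated clusters}
Fix a time $t$ and fields $\xi_\alpha\in H^1(p_\alpha(t))$. We abbreviate
\[
\|\xi_\alpha\|=\|\xi_\alpha\|_{p_\alpha},\quad D_\alpha=D_{p_\alpha}(\xi_\alpha),\quad B_{\alpha\gamma}=B_{p_\alpha,p_\gamma}(\xi_\alpha,\xi_\gamma),\quad a_{\alpha\gamma}=a_{i(\alpha)i(\gamma)} .
\]
For a set $\CC$ of labels put
\[
Q_\CC(\xi):=\sum_{\alpha\in\CC}m_\alpha D_\alpha+\frac12\sum_{\alpha,\gamma\in\CC}a_{\alpha\gamma}m_\alpha m_\gamma B_{\alpha\gamma}.
\]
We write $Q$ when $\CC$ contains all labels. By scaling it suffices to study these forms at $t=1$.

\begin{Prop}\label{cluster}
There is $\delta\in(0,1)$ with the following property. Let $t=1\in[\sigma,T]$, $z\in\rt$ and $\CC_z=\{\alpha:|z_\alpha-z|<\delta\}$. If
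\[
\omega_z:=\sigma+\frac1T+\sum_{\gamma\notin\CC_z}\frac{m_\gamma}{1+|z_\gamma-z|}\le\delta,
\]
then $Q_{\CC_z}(\xi)\ge\delta\sum_{\alpha\in\CC_z}m_\alpha D_\alpha$ for all $\xi$.
\end{Prop}

\begin{proof}
Suppose this fails for $\delta=1/k$ and every $k$, with $z=0$ and clusters $\CC^k$. Below, $o(1)$ denotes quantities that tend to $0$ as $k\to\infty$, uniformly in the labels of $\CC^k$ and in the fields.

\step{1} \emph{Convergence of the densities.} Let $m_i^k$ be the total mass of type $i$ in $\CC^k$. We may assume $\m^k\to\m$. Since $\omega_0\le1/k$, we have $\sigma_k\to0$, $T_k\to\infty$, and $\br^k(\sigma_k)\to\m\delta_0$ vaguely. By Lemma \ref{B}(b), a subsequence of $\br^k$ converges to a solution as in Proposition \ref{rigid}. Let $(g_i)$ be its profile.

For any choice of $\alpha_k\in\CC^k$ of type $i$, every limit point of $p_{\alpha_k}$ is a test density with datum $\delta_0$. So it equals $g_i$ at $t=1$. Therefore $p_\alpha-g_{i(\alpha)}\to0$ in $C^1_{loc}$, uniformly in $\alpha\in\CC^k$. Together with Lemma \ref{fk} and \eqref{gauss}, this gives, for $g=g_{i(\alpha)}$,
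\begin{equation}\label{close}
\|\sqrt{p_\alpha}-\sqrt g\|_{L^2\cap L^\infty}+\|H_{p_\alpha}-H_g\|_{L^\infty}+\sup_x\frac{|\nabla\ln(p_\alpha/g)|}{1+|x|}=o(1).
\end{equation}

\step{2} \emph{Transfer of the fields.} Write $\xi_\alpha=c_\alpha+p_\alpha^{-1/2}y_\alpha$ with $c_\alpha=\int\xi_\alpha p_\alpha$, and define $\tilde\xi_\alpha=c_\alpha+g^{-1/2}y_\alpha$. By Lemma \ref{weights}(a), $\|(1+|x|)y_\alpha\|_{L^2}^2\le CD_\alpha$. Also
\[
\sqrt g\,\nabla\tilde\xi_\alpha=\sqrt{p_\alpha}\,\nabla\xi_\alpha+\tfrac12\,y_\alpha\otimes\nabla\ln(p_\alpha/g).
\]
So \eqref{close} gives $D_g(\tilde\xi_\alpha)=(1+o(1))D_\alpha$.

Let $\alpha,\gamma\in\CC^k$ have types $i,j$, and put $e=c_\alpha-c_\gamma$ and $y=e\sqrt{p_\alpha}+y_\alpha$. Subtracting $c_\gamma$ from both fields, we find
\[
B_{\alpha\gamma}=\int y\cdot H_{p_\gamma}y+\int y_\gamma\cdot H_{p_\alpha}y_\gamma-2\langle\sqrt{p_\alpha}\,y,\Pi(\sqrt{p_\gamma}\,y_\gamma)\rangle .
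\]
The quantity $\tilde B=B_{g_i,g_j}(\tilde\xi_\alpha,\tilde\xi_\gamma)$ is given by the same formula, with $g_i,g_j$ in place of $p_\alpha,p_\gamma$. Hence
\[
|B_{\alpha\gamma}-\tilde B|\le o(1)\big(|e|^2+D_\alpha+D_\gamma\big).
\]
By radial symmetry, $\int g_i\,e\cdot H_{g_j}e=\frac12|e|^2\int g_ig_j$. So the same formula gives $\tilde B\ge c_1|e|^2-C(D_\alpha+D_\gamma)$ with $c_1>0$. We use this to eliminate $|e|^2$, and then apply \eqref{R1}:
\[
B_{\alpha\gamma}\ge(1-o(1))\tilde B-o(1)(D_\alpha+D_\gamma)\ge-R_{ij}(\tilde\xi_\alpha)-R_{ji}(\tilde\xi_\gamma)-o(1)(D_\alpha+D_\gamma).
\]

\step{3} \emph{Conclusion.} Sum over the pairs. Using $\m^k\to\m$, $|R_{ij}|\le CD_{g_i}$ and \eqref{R2}, we get
\[
Q_{\CC^k}(\xi)\ge\sum_{\alpha\in\CC^k}m_\alpha\big(E_{i(\alpha)}(\tilde\xi_\alpha)-o(1)D_\alpha\big)\ge(c-o(1))\sum_{\alpha\in\CC^k}m_\alpha D_\alpha .
\]
For large $k$ this contradicts the choice of $\CC^k$.
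\end{proof}

\subsection{A lower bound for the second variation}
Put
\[
r_{\alpha\gamma}(t)=\frac{|z_\alpha-z_\gamma|}{\sqrt t},\qquad\psi(r)=\frac r{(1+r)^2},\qquad\epsilon_\alpha(t)=\sum_\gamma m_\gamma\psi(r_{\alpha\gamma}).
\]
Since $\int_0^\infty\psi(d/\sqrt t)\,dt/t=2$ for every $d>0$, we have
\begin{equation}\label{summable}
\int_0^\infty\epsilon_\alpha(t)\,\frac{dt}t\le2|\bb| .
\end{equation}

\begin{Prop}\label{lower}
There is $C_*$ such that, for all $t\in[\sigma,T]$ and all $\xi$,
\[
t\,Q(\xi)\ge-C_*\sum_\alpha m_\alpha\Big(\epsilon_\alpha+\frac\sigma t+\frac tT\Big)\|\xi_\alpha\|^2 .
\]
\end{Prop}

\begin{proof}
Scale to $t=1$. For every $z$,
\begin{equation}\label{everyz}
Q_{\CC_z}(\xi)\ge\sum_{\alpha\in\CC_z}m_\alpha\big(\delta D_\alpha-C\omega_z\|\xi_\alpha\|^2\big).
\end{equation}
If $\omega_z\le\delta$, this follows from Proposition \ref{cluster}. Otherwise it follows from the bound $|B_{\alpha\gamma}|\le C(\|\xi_\alpha\|^2+\|\xi_\gamma\|^2)$, given by Lemma \ref{weights}(b).

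Integrate \eqref{everyz} against $dz/(\pi\delta^2)$. The set $\{z:\alpha\in\CC_z\}$ has measure $1$. The set $\{z:\alpha\in\CC_z,\ \gamma\notin\CC_z\}$ has measure $\chi_{\alpha\gamma}=\chi_{\gamma\alpha}\le\min(1,r_{\alpha\gamma}/\delta)$, and on it $1+r_{\alpha\gamma}\le2(1+|z_\gamma-z|)$. Thus
\[
Q(\xi)-\frac12\sum_{\alpha,\gamma}a_{\alpha\gamma}m_\alpha m_\gamma\chi_{\alpha\gamma}B_{\alpha\gamma}\ge\sum_\alpha m_\alpha\Big[\delta D_\alpha-C\Big(\sigma+\frac1T+\sum_\gamma\frac{m_\gamma\chi_{\alpha\gamma}}{1+r_{\alpha\gamma}}\Big)\|\xi_\alpha\|^2\Big].
\]
Estimate $B_{\alpha\gamma}$ by \eqref{pair}, with $\eta$ so small that $\eta|\bb|\max a_{ij}\le\delta$. The resulting gradient terms are absorbed by $\delta D_\alpha$. To finish, note that $\chi_{\alpha\gamma}/(1+r_{\alpha\gamma})\le2\psi(r_{\alpha\gamma})/\delta$.
\end{proof}

\section{The Lipschitz estimate}\label{lipsec}

We follow the length of a curve of solutions, as in the Eulerian calculus of \cite{OW}.

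\begin{Prop}\label{liplab}
Let $e_\alpha\in\rt$. Suppose that for every $s\in[0,1]$ the centres $z_\alpha+se_\alpha$ define a labelled solution $\br^s$ on $[\sigma,T]$, with the same $M$. Then
\[
\dw^2(\br^0(t),\br^1(t))\le C\sum_\alpha m_\alpha|e_\alpha|^2,\qquad t\in[\sigma,T].
\]
\end{Prop}

\begin{proof}
Fix $s$, and use the notation of Section \ref{labelled} for $\br^s$. Write $b_\alpha=b_{i(\alpha)}$.

\step{1} \emph{Linearization.} Let the vector fields $j_\alpha$ solve
\begin{gather*}
\partial_tj_\alpha=\Delta j_\alpha-\sum_{l=1}^2\partial_l(b_\alpha^lj_\alpha)+(j_\alpha\cdot\nabla)b_\alpha+p_\alpha\dot b_\alpha,\qquad j_\alpha(\sigma)=e_\alpha p_\alpha(\sigma),\\
\dot b_\alpha:=\sum_\gamma a_{\alpha\gamma}m_\gamma\Pi j_\gamma .
\end{gather*}
The coefficients are smooth with bounded derivatives, and $\Pi$ is bounded on every $H^k$. So this linear system has a unique solution, which lies in every $H^k$. In particular $\dot b_\alpha$ is bounded. Kato's inequality for $|j_\alpha|$, and comparison with multiples of $p_\alpha$, then show that $\xi_\alpha:=j_\alpha/p_\alpha$ is bounded on $\rt\times[\sigma,T]$. This bound is only used qualitatively.

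We have $K*(-\nabla\cdot j)=\Pi j$. Taking the divergence, we see that $(-\nabla\cdot j_\alpha)_\alpha$ solves the linearization of the system for $(p_\alpha)_\alpha$, with the same initial value as $\partial_sp_\alpha$. Bounded solutions depend smoothly on their data, by the implicit function theorem for the Duhamel formula. Hence
\begin{equation}\label{cont}
\partial_sp_\alpha+\nabla\cdot(p_\alpha\xi_\alpha)=0 .
\end{equation}
A direct computation shows that $F=p_\alpha|\xi_\alpha|^2$ satisfies
\[
\partial_tF=\Delta F-\nabla\cdot(Fb_\alpha)-2p_\alpha|\nabla\xi_\alpha|^2+2p_\alpha\xi_\alpha\cdot\big((\xi_\alpha\cdot\nabla)b_\alpha+\dot b_\alpha\big).
\]
Since $F\le Cp_\alpha$, we may integrate this using cut-off functions. As $\nabla b_\alpha=-\sum_\gamma a_{\alpha\gamma}m_\gamma H_{p_\gamma}$, we get for almost every $t$
\begin{equation}\label{evol}
\frac12\frac d{dt}\|\xi_\alpha\|^2=-D_\alpha-\sum_\gamma a_{\alpha\gamma}m_\gamma\Big[\int p_\alpha\xi_\alpha\cdot H_{p_\gamma}\xi_\alpha-\langle p_\alpha\xi_\alpha,\Pi(p_\gamma\xi_\gamma)\rangle\Big].
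\end{equation}
Multiplied by $m_\alpha$ and summed, the right side is $-Q(\xi)$.

\step{2} \emph{The weight.} With $\kappa=2C_*+2$, define
\[
\Phi_\alpha(t)=\kappa\sum_\gamma\frac{m_\gamma}{1+r_{\alpha\gamma}(t)} .
\]
Then $0\le\Phi_\alpha\le\kappa|\bb|$ and $t\Phi_\alpha'=(C_*+1)\epsilon_\alpha$. Put
\[
\zeta_\alpha=e^{-\Phi_\alpha}\xi_\alpha,\qquad X_\alpha=\|\zeta_\alpha\|,\qquad\mathcal E=\sum_\alpha m_\alpha X_\alpha^2 .
\]
By \eqref{evol},
\[
\frac12\mathcal E'=-\sum_\alpha m_\alpha\Phi_\alpha'X_\alpha^2-Q(\zeta)+\sum_{\alpha,\gamma}a_{\alpha\gamma}m_\alpha m_\gamma\big(e^{\Phi_\gamma-\Phi_\alpha}-1\big)\langle p_\alpha\zeta_\alpha,\Pi(p_\gamma\zeta_\gamma)\rangle .
\]
Proposition \ref{lower} and the rescaled form of \eqref{offdiag} give
\begin{equation}\label{Eprime}
\frac t2\,\mathcal E'\le-\sum_\alpha m_\alpha\epsilon_\alpha X_\alpha^2+C_*\Big(\frac\sigma t+\frac tT\Big)\mathcal E+\sum_{\alpha,\gamma}m_\alpha m_\gamma k_{\alpha\gamma}X_\alpha X_\gamma,
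\end{equation}
where $k_{\alpha\gamma}=C|\Phi_\alpha-\Phi_\gamma|(1+r_{\alpha\gamma})^{-2}$.

\step{3} \emph{Absorbing the last sum.} If $0\le r_2\le r_1\le r_2+r$, then $1+r_1\le(1+r_2)(1+r)$, and so
\[
\frac1{1+r_2}-\frac1{1+r_1}=\frac{r_1-r_2}{(1+r_1)(1+r_2)}\le\min\big\{1,\ r,\ (1+r)\psi(r_1)\big\}.
\]
Apply this to the rescaled distances of a third label from $\alpha$ and $\gamma$, with $r=r_{\alpha\gamma}$. We obtain
\[
|\Phi_\alpha-\Phi_\gamma|\le\kappa|\bb|\min(1,r)\qquad\text{and}\qquad|\Phi_\alpha-\Phi_\gamma|\le\kappa(1+r)(\epsilon_\alpha+\epsilon_\gamma).
\]
Multiplying these bounds gives $k_{\alpha\gamma}^2\le C_1(\epsilon_\alpha+\epsilon_\gamma)\psi(r_{\alpha\gamma})$. Put
\[
\Theta(t):=C_1\sum_{\alpha,\gamma}m_\alpha m_\gamma\psi(r_{\alpha\gamma})=C_1\sum_\alpha m_\alpha\epsilon_\alpha .
\]
If $\Theta=0$, all $k_{\alpha\gamma}$ vanish. Otherwise, $(\epsilon_\alpha+\Theta)(\epsilon_\gamma+\Theta)\ge\Theta(\epsilon_\alpha+\epsilon_\gamma)$ implies
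\[
\sum_{\alpha,\gamma}\frac{m_\alpha m_\gamma k_{\alpha\gamma}^2}{(\epsilon_\alpha+\Theta)(\epsilon_\gamma+\Theta)}\le1 .
\]
By the Cauchy-Schwarz inequality, the last sum in \eqref{Eprime} is then at most $\sum_\alpha m_\alpha(\epsilon_\alpha+\Theta)X_\alpha^2$. Thus
\[
\frac t2\,\mathcal E'\le\Big(\Theta+C_*\frac\sigma t+C_*\frac tT\Big)\mathcal E .
\]
By \eqref{summable} and Gr\"onwall's lemma, $\mathcal E(t)\le e^{4C_1|\bb|^2+4C_*}\mathcal E(\sigma)$. Since the weights are bounded, $\sum m_\alpha\|\xi_\alpha(t)\|^2\le C\sum m_\alpha|e_\alpha|^2$.

\step{4} By \eqref{cont}, $\partial_s\rho_i^s+\nabla\cdot J_i=0$, where $J_i=\sum_{i(\alpha)=i}m_\alpha p_\alpha\xi_\alpha$. The Cauchy-Schwarz inequality gives $\sum_i\int|J_i|^2/\rho_i^s\le\sum_\alpha m_\alpha\|\xi_\alpha\|^2$. Now apply \eqref{bb}.
\end{proof}

\begin{Prop}\label{lipbdd}
Let $\mathcal U\subset\PP$ be a narrowly open set of $(\theta,r)$-admissible measures. Let $T<\infty$ satisfy $T\le cr^2$, with $c$ as in Proposition \ref{bound}. Let $\bmu,\bnu$ be bounded, with $\dw(\bmu,\bnu)<\infty$ and optimal plans $\pi_i$. Suppose that the interpolants $\bmu^s=\big(((1-s)x+sy)\#\pi_i\big)_i$, $s\in[0,1]$, lie in $\mathcal U$. Then the bounded solutions $\br,\tilde\br$ with data $\bmu,\bnu$ satisfy
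\[
\dw(\br(t),\tilde\br(t))\le C\,\dw(\bmu,\bnu),\qquad\sum_i\int\frac{|\nabla\rho_i(t)|^2}{\rho_i(t)}\le\frac Ct,\qquad0<t\le T,
\]
where $C=C(A,\bb,\theta)$.
\end{Prop}

\begin{proof}
Choose finitely supported plans $\pi_i^k\to\pi_i$ narrowly, with the same masses, such that
\[
\limsup_k\int|x-y|^2d\pi_i^k\le\int|x-y|^2d\pi_i .
\]
For instance, round to a fine grid in a large box and send the rest to $(0,0)$. Each atom $(x,y)$ of $\pi_i^k$ defines a label of type $i$, with $z_\alpha=x$ and $e_\alpha=y-x$.

For fixed $\sigma$, the convolutions of $\Gamma_\sigma$ with the marginals of $\pi_i^k$ converge in $L^1\cap L^\infty$. So we can choose $\sigma_k\to0$ slowly enough that the initial values $\br^{k,0}(\sigma_k)$ and $\br^{k,1}(\sigma_k)$ are uniformly bounded and converge in $L^1$ to $\bmu$ and $\bnu$.

If $s_k\to s$, then $\br^{k,s_k}(\sigma_k)\to\bmu^s$ narrowly. Hence, for large $k$, all $\br^{k,s}(\sigma_k)$ lie in $\mathcal U$. Proposition \ref{bound} bounds $\br^{k,s}(t)$ by $M/(t-\sigma_k)$ on $(\sigma_k,\sigma_k+T]$. Lemma \ref{A}(a) bounds it by $C/\sigma_k$ while $t-\sigma_k\le\sigma_k/C$. So these are labelled solutions on $[\sigma_k,\sigma_k+T]$, with a constant depending only on $A,\bb,\theta$, and Proposition \ref{liplab} applies.

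By Lemma \ref{A}(a) and Proposition \ref{bound}, $\br^{k,0}$ and $\br^{k,1}$ are uniformly bounded. By Lemma \ref{A}(d), at time $\sigma_k+t$ they converge in $L^1$ to $\br(t)$ and $\tilde\br(t)$. Lower semicontinuity of $\dw$ gives the first estimate. For the second, Lemma \ref{fk} gives $\int|\nabla p_\alpha|^2/p_\alpha\le C/t$, and the Fisher information is convex and lower semicontinuous.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
If $\bb$ is sub-critical, take $\mathcal U=\PP$, $\theta=q(\bb)$ and $r=\infty$, and let $T$ be arbitrary. Under hypothesis (i) of Theorem \ref{local}, let $\mathcal U$ be the interior of the neighbourhood given by Lemma \ref{nbhd}, and let $T=cr^2$. In that case also fix $\varepsilon>0$ such that $\mathcal U$ contains the closed $\dw$-ball of radius $4\varepsilon$ about $\bmu$.

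\step{1} \emph{Existence.} Let $\bnu\in\mathcal U$. For large $k$, the datum $\Gamma_{1/k}*\bnu$ is bounded and lies in $\mathcal U$. By Proposition \ref{bound} and Lemma \ref{B}(b), the corresponding solutions converge, along a subsequence, to a solution with datum $\bnu$. It is defined for $t\le T$, and for all $t$ in the sub-critical case. It satisfies $\|\br(t)\|_{L^\infty}\le M/t$.

\step{2} \emph{Every solution satisfies the same bounds.} Let $\br$ be any solution with datum $\bnu\in\mathcal U$. For small $s>0$, $\br(s)$ is bounded by Lemma \ref{A}(a), and lies in $\mathcal U$ by narrow continuity. So $\br(s+\cdot)$ is the bounded solution with this datum. Proposition \ref{bound} gives $\|\br(t)\|_{L^\infty}\le M/(t-s)$. Proposition \ref{lipbdd}, with two equal data, bounds the Fisher information by $C/(t-s)$. Letting $s\to0$, we obtain the bound of Theorem \ref{main}(a) for $t\le T$. Then Lemma \ref{A}(c) gives
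\begin{equation}\label{start}
\dw(\br(s),\bnu)\le C\sqrt s .
\end{equation}
Theorem \ref{main}(b) follows from Lemma \ref{A}(e).

\step{3} \emph{Stability and uniqueness.} Let $\br,\tilde\br$ be solutions with data $\bnu,\tilde\bnu$ at finite distance. In the local case, assume that both data are within $\varepsilon$ of $\bmu$. By \eqref{start}, for small $s$ both $\br(s)$ and $\tilde\br(s)$ are then within $2\varepsilon$ of $\bmu$. So their interpolants are within $4\varepsilon$ of $\bmu$. In both cases Proposition \ref{lipbdd} applies, and gives
\[
\dw(\br(t),\tilde\br(t))\le C\,\dw(\br(s),\tilde\br(s))\le C\big(\dw(\bnu,\tilde\bnu)+C\sqrt s\,\big),\qquad s<t\le T .
\]
Letting $s\to0$ proves the Wasserstein part of \eqref{lip}. The $L^1$ part follows from Lemma \ref{A}(d) on $[t/2,t]$. Taking $\bnu=\tilde\bnu$ gives uniqueness up to time $T$, and Lemma \ref{A}(a) extends it to later times. In the sub-critical case the constants depend only on $A$ and $\bb$.

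\step{4} \emph{(ii) implies (i).} Suppose $\|\br(t)\|_{L^\infty}\le M/t$ near $t=0$, and fix $z\in\rt$. The solutions $\lambda^2\br(z+\lambda x,\lambda^2t)$ obey the same bound, on intervals that exhaust $(0,\infty)$ as $\lambda\to0$. Their data converge vaguely to $\m\delta_0$, where $\m=\bmu(\{z\})$. Lemma \ref{B}(b) yields a solution as in Proposition \ref{rigid}. So a profile of mass $\m$ exists, and $\m$ is sub-critical by Lemma \ref{unique}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(a), Proposition \ref{rigid} and Lemma \ref{unique}, $\bm G$ is self-similar and radial. Apply \eqref{lip}, noting that $\dw^2(\bmu,\bb\delta_0)=M_2(\bmu)$.
\end{proof}

\section{Appendix}

We record the standard parabolic facts used above. Constants depend on $A$, on a bound for the total mass, and on $M$ where it appears.

\begin{lema}\label{A}
\begin{itemize}
\item[(a)] Every solution is smooth, and is continuous from $(0,T)$ to $L^1\cap L^\infty$. It is determined on $[s,T)$ by its value at any time $s>0$. A datum with $\|\bmu\|_{L^\infty}\le N$ has exactly one solution that is bounded near $t=0$, called \emph{the bounded solution}. It satisfies $\|\br(t)\|_{L^\infty}\le2N$ for $t\le c/N$.
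\item[(b)] If $\|\br(t)\|_{L^\infty}\le M/t$ on $(0,T]$ and $p$ is a test density, then for $k\ge0$ and $1\le q\le\infty$,
\[
\|\nabla^kb_i(t)\|_{L^\infty}\le C_kt^{-(k+1)/2},\qquad\|\nabla^kp(t)\|_{L^q}\le C_kt^{-1+1/q-k/2}.
\]
The same holds on $[\sigma,T]$ for a labelled solution and its densities $p_\alpha$.
\item[(c)] If $0\le s<t$ and $\|\br(\tau)\|_{L^\infty}\le M/\tau$ on $(s,t]$, then for every test density there is a coupling $\pi$ of $p(s)$ and $p(t)$ with $\int|x-y|^4d\pi\le Ct^2$. In particular, $\dw(\br(s),\br(t))\le C\sqrt t$.
\item[(d)] If two solutions with the same masses are bounded by $M/(t-s)$ on $[s,t]$, then
\[
\|\br(t)-\tilde\br(t)\|_{L^1}\le C\min\big\{\|\br(s)-\tilde\br(s)\|_{L^1},\ (t-s)^{-1/2}\dw(\br(s),\tilde\br(s))\big\}.
\]
\item[(e)] If the second moments are finite, then at positive times \eqref{energy} holds and $\frac d{dt}M_2(\br)=\Lambda_I(\bb)/2\pi$. The entropy identities used in Proposition \ref{rigid} hold as well.
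\end{itemize}
\end{lema}

\begin{proof}
For $0<s<t$, a solution satisfies
\begin{equation}\label{duhamel}
\rho_i(t)=e^{(t-s)\Delta}\rho_i(s)-\int_s^t\nabla\cdot e^{(t-\tau)\Delta}(\rho_ib_i)(\tau)\,d\tau .
\end{equation}
We also use the elementary bound $\||K|*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}$.

(a) The integral in \eqref{duhamel} has $L^{4/3}$-norm at most $C\int_s^t(t-\tau)^{-3/4}\|\br(\tau)\|_{L^{4/3}}^2d\tau$. For almost every $s$, a contraction argument therefore gives a mild solution starting from $\br(s)$. It is smooth after time $s$, and its life span is at least $c\|\br(s)\|_{L^{4/3}}^{-4}$.

By the one-dimensional Hardy-Littlewood-Sobolev inequality, the bilinear term is bounded on $L^4_tL^{4/3}_x$. This gives uniqueness in that class, so $\br$ is the mild solution. If the latter ceased to exist at some $T^*<T$, we would have $\|\br(t)\|_{L^{4/3}}^4\ge c/(T^*-t)$, which is not integrable. For bounded data, use the contraction argument in $L^1\cap L^\infty$.

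(b) Scale to $t=1$. The drift is bounded on $[1/2,1]$, and the usual bootstrap in \eqref{duhamel} applies, first to $\br$ and then to $p$. For a labelled solution, the values at time $\sigma$ already satisfy the stated bounds, which covers $t\le2\sigma$.

(c) For $s>0$, $p$ is the law of a diffusion $dX=b_i(X,\tau)\,d\tau+\sqrt2\,d\mathsf B$ with $|b_i|\le C/\sqrt\tau$. Couple $X_s$ with $X_t$. The case $s=0$ follows by a narrow limit.

(d) We have $\|\rho_ib_i-\tilde\rho_i\tilde b_i\|_{L^1}\le C(t-s)^{-1/2}\|\br-\tilde\br\|_{L^1}$ on $[s,t]$. Also $\|e^{\tau\Delta}(\rho_i-\tilde\rho_i)(s)\|_{L^1}$ is bounded both by $\|(\rho_i-\tilde\rho_i)(s)\|_{L^1}$ and by $C\tau^{-1/2}d_W(\rho_i(s),\tilde\rho_i(s))$. Apply the singular Gr\"onwall lemma to \eqref{duhamel}.

(e) On compact time intervals the drifts and their derivatives are bounded, and the densities are bounded with bounded second moments. The formal computations are then justified by spatial cut-offs, and by replacing $\rho\ln\rho$ with $\rho\ln(\rho+\eta)$ and letting $\eta\to0$. See also \cite{HT}.
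\end{proof}

\begin{lema}[Compactness]\label{B}
Let $\br^k$ be solutions with uniformly bounded masses.
\begin{itemize}
\item[(a)] Suppose they are bounded in $L^\infty(\rt)$, locally uniformly on a time interval open at its left end. Then a subsequence converges in $C^\infty_{loc}$, together with the drifts, to a smooth solution with constant masses.
\item[(b)] Suppose that $\|\br^k(t)\|_{L^\infty}\le M/t$ on $(\sigma_k,T_k]$, where $0\le\sigma_k\to0$ and $T_k\to T\in(0,\infty]$. Suppose also that $\br^k(\sigma_k)\to\bmu$ vaguely. Then the limit in {\rm(a)} is a solution with datum $\bmu$. The same holds for test densities whose initial values converge vaguely to a probability measure.
\end{itemize}
\end{lema}

\begin{proof}
(a) The bootstrap of Lemma \ref{A}(b) gives local bounds on all derivatives. Mass at distance more than $R$ contributes $O(1/R)$ to a drift, so the limit drifts are those of the limit densities. They are bounded, so the masses are conserved.

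(b) Passing to the limit in Lemma \ref{A}(c) gives
\[
\Big|\int\phi\,d(\rho_i(t)-\mu_i)\Big|\le C\sqrt t\,\|\nabla\phi\|_{L^\infty}\qquad\text{for }\phi\in C_c^1(\rt).
\]
Cut-off functions show that $\rho_i(t)$ and $\mu_i$ have the same mass. Hence $\rho_i(t)\to\mu_i$ narrowly as $t\to0$. The argument for test densities is identical.
\end{proof}

\end{document}
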